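# Heteropolymers with Arbitrary Charge Correlations at an Interface

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matching upper and lower bounds are obtained for the temperature at which a random heteropolymer leaves the interface between two selective solvents. For an ideal chain with any stationary ergodic sequence of charges, the quenched and annealed critical temperatures differ by at most a factor 3/2, and this factor is optimal. For Gaussian charges, with no assumption on the sign or the decay rate of the correlations, a non-neutral chain delocalizes at high temperature if and only if its structure factor is bounded. An explicit functional of the structure factor then gives the critical temperature up to absolute constants, for every value of the mean charge. The asymptotic behavior at large mean charge is found exactly. The comparison with the annealed model and the criterion for a transition extend to self-avoiding chains, under the usual hypothesis on the entropy of loops.

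---

A chain of hydrophilic and hydrophobic monomers gains energy and loses entropy by staying near the boundary between a polar and a nonpolar solvent. The model of Garel *et al.* [1] isolates this competition. Maritan, Riva and Trovato [2] bounded its quenched free energy. They showed that a neutral chain is always localized, while a chain with mean charge $q_0>0$ delocalizes below some inverse temperature $\beta_c$. With designed sequences in mind they also considered correlated charges, for which they gave a lower bound on $\beta_c$ but no matching upper bound.

For independent charges much more is now known [3–8]. Let $\beta_a$ be the annealed critical point. Bodineau and Giacomin [4] proved that $\beta_c\le\frac32\beta_a$, the value proposed by Monthus [5], and both inequalities in $\beta_a<\beta_c<\frac32\beta_a$ were later shown to be strict [6–8].

For correlated charges the closest work is that of Berger and Poisat [9], who assume a Gaussian law with absolutely summable correlations and an invertible covariance. Their upper bound on $\beta_c$ involves only the sum of the correlations, and gives $\beta_c\le\frac32\beta_a$ when all correlations are non-negative. They note that with negative correlations even the annealed transition is not understood. It is also known that non-summable positive correlations destroy the transition [9,10], and that periodic sequences obey a different law, $\beta_c\sim q_0^{1/3}$ [11]. Here we remove all assumptions of sign, summability and invertibility.

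We use the lattice model of Ref. [2]. A chain $W=(\vec r_0,\dots,\vec r_{2n})$ starts at the origin of $\mathbb Z^d$. Its heights are $z_i=\vec u\cdot\vec r_i$ with $\vec u=(1,\dots,1)$, and the polar solvent fills $z>0$. Link $i$ has energy $-q_i\,{\rm sgn}(z_{i-1}+z_i)$. Since heights change by $\pm1$, links $2j-1$ and $2j$ lie on the same side, and only the variables

$$\xi_j=q_{2j-1}+q_{2j},\qquad \chi_j=\mathbf 1\{z_{2j-1}<0\}$$

matter. We assume that $(\xi_j)$ is stationary, ergodic and integrable, with mean $2q_0\ge0$. Relative to a chain in the polar solvent, the partition function is

$$Z_n(\beta)=\kappa^{-2n}\sum_W\exp\Big(-2\beta\sum_{j=1}^n\xi_j\chi_j\Big),\tag{1}$$

where $\kappa$ is the connective constant ($\kappa=2d$ for the ideal chain). With a bar denoting the average over the charges, set

$$F(\beta)=\limsup_{n\to\infty}\frac1n\,\overline{\ln Z_n},\qquad F_a(\beta)=\limsup_{n\to\infty}\frac1n\ln\overline{Z_n}.$$

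The free energy difference $\Delta f$ of Ref. [2] is $-F/2\beta$, so localization means $F>0$. Both functions are convex, non-negative and zero at $\beta=0$. They therefore vanish on intervals starting at $0$, whose right endpoints are $\beta_c$ and $\beta_a$. The letters $c,C$ denote positive absolute constants that may change from line to line, and $\asymp$ means that a ratio is bounded above and below.

We will prove three statements for the ideal chain.

**(I)** For every stationary ergodic sequence,

$$\beta_a\le\beta_c\le\tfrac32\beta_a .\tag{2}$$

**(II)** Let $(\xi_j)$ be Gaussian and non-constant, with $q_0>0$ and ${\rm Cov}(\xi_0,\xi_j)=\int_{-\pi}^{\pi}e^{ijk}\nu(dk)$. (Ergodicity means that $\nu$ has no atoms.) Then $\beta_c>0$ if and only if $\nu(dk)=S(k)\,dk/2\pi$ with a bounded structure factor $S$. In that case

$$c\,\beta_*\le\beta_c\le C\,\beta_*,\qquad \beta_*=\min(\beta_1,\beta_2),\tag{3}$$

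where, with $\inf\emptyset=\infty$,

$$\beta_1=\operatorname*{ess\,inf}_{k}\Big[\frac{q_0}{S(k)}+\sqrt{\frac{|k|}{S(k)}}\,\Big],\qquad
\beta_2=\inf\Big\{\beta>0:\int_{-\pi}^{\pi}\frac{S(k)\,dk}{\big(1+|k|/(\beta q_0)\big)^{3/2}}\ge q_0^2\Big\}.$$

The constants in (3) depend neither on $S$ nor on $q_0$ nor on $d$.

**(III)** In the setting of (II) with $S$ bounded, let $R=\sup_E{\rm Var}(\sum_{j\in E}\xi_j)/|E|$, the supremum being over finite nonempty sets. As $q_0\to\infty$ at fixed $S$,

$$\beta_c=(3+o(1))\,q_0/R .\tag{4}$$

In the present notation the lower bound of Ref. [2] for correlated charges is $2q_0/R$. Thus (4) says that this bound is off by exactly the factor $3/2$ for large $q_0$.

After the ideal chain we turn to self-avoiding chains and to non-Gaussian charges.

&nbsp;

*Ideal chain.* The height is a simple random walk in every dimension, and $\mathbf E$ and $\mathbf P$ refer to its law. Measured in pairs of links, its excursions have independent fair signs and lengths with law

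$$K(y)=\frac{4^{-y}}{2y-1}\binom{2y}{y}\asymp y^{-3/2}.$$

The process $Y_j=(z_{2j-1}+1)/2$ is a lazy walk, with steps $0,\pm1$ of probabilities $\frac12,\frac14,\frac14$. We call its transition operator $P$. Note that $\chi_j=\chi(Y_j)$ with $\chi(y)=\mathbf 1\{y\le0\}$. Every pattern $(\chi_1,\dots,\chi_n)$ has probability at least $4^{-n}$.

We begin with (I), whose left inequality is Jensen's. For the right one we use the rare-stretch strategy of Ref. [4], combined with the ergodic theorem as in Refs. [9,10]. Instead of choosing a particular kind of stretch, we use it to bound the whole tail of the partition function.

Let $Z^\circ_{a,n}$ be the part of (1) that comes from chains ending on the interface, computed with the charges $\xi_{a+1},\dots,\xi_{a+n}$. We need only the following facts, with $\theta=3/2$.

(a) If $m$ blocks $(a_i,a_i+n]$ in $(0,N]$ leave gaps of lengths $\ell_0,\dots,\ell_m\ge1$, then $Z_N\ge\prod_{i=1}^m Z^\circ_{a_i,n}\prod_{i=0}^m c\,\ell_i^{-\theta}$.

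(b) $Z_n\le e^{o(n)}Z^\circ_{0,n}$, with a non-random $o(n)$.

(c) $Z_n(0)=e^{o(n)}$.

For (a), cross each gap with a single polar excursion. For (b), an unfinished last excursion of length $y$ has probability $(2y-1)K(y)$, so $Z_n\le2nZ^\circ_{0,n}$. Fact (c) is trivial.

Fix $n$ and $t>0$, and suppose that $p={\rm Prob}(Z^\circ_{0,n}\ge t)$ is positive. By the ergodic theorem, the positions $a$ with $Z^\circ_{a,n}\ge t$ almost surely have density $p$. Choose such positions greedily from the left, at mutual distance at least $n+1$. Each choice uses up at most $n+1$ positions. Hence for any $\alpha<p/(n+1)$ and large $N$ we find $m=\lfloor\alpha N\rfloor$ blocks as in (a).

The gaps sum to at most $N$, so $\prod_i\ell_i\le(N/(m+1))^{m+1}$. This gives

$$\liminf_{N\to\infty}\frac1N\ln Z_N\ge\alpha\ln(c\,t\,\alpha^\theta)\quad\text{almost surely}.$$

Since $Z_N\ge cN^{-\theta}$, Fatou's lemma gives the same lower bound for $F(\beta)$. Letting $\alpha\uparrow p/(n+1)$, we conclude that

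$$F(\beta)=0\quad\Longrightarrow\quad{\rm Prob}(Z^\circ_{0,n}\ge t)\le C\,n\,t^{-1/\theta}\ \text{ for all }n,t.\tag{5}$$

Let $F(\beta)=0$ and $0<\gamma<1/\theta$. Integrating (5) gives $\overline{(Z^\circ_{0,n})^\gamma}=O(n)$. By Hölder's inequality, $Z_n(\gamma\beta)\le Z_n(\beta)^\gamma Z_n(0)^{1-\gamma}$. With (b) and (c) this yields $F_a(\gamma\beta)=0$. Thus $\beta_c\le\theta\beta_a$, which proves (I).

For (II) it now suffices to study the annealed model. Set

$$h=4\beta q_0,\qquad \omega_j=-2\beta(\xi_j-2q_0),\qquad |\chi|=\sum_{j\le n}\chi_j,\qquad\hat\chi(k)=\sum_{j\le n}\chi_je^{ijk}.$$

The Gaussian average gives

$$\overline{Z_n}=\mathbf E\,e^{Q(\chi)/2-h|\chi|},\qquad Q(\chi)=4\beta^2\int|\hat\chi(k)|^2\,\nu(dk).\tag{6}$$

When $S$ exists, write $s(k)=4\beta^2S(k)$ and

$$A=\operatorname*{ess\,sup}_k\frac{s(k)}{h+|k|},\qquad B=h^{-1/2}\int_{-\pi}^{\pi}\frac{s(k)\,dk}{(h+|k|)^{3/2}}.$$

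We show that $F_a>0$ if either $A$ or $B$ is large, and that $F_a=0$ if both are small.

The first way to localize is to cross the interface in step with a single mode of the charges. For an arbitrary $\nu$ and $0<k\le\pi$, let

$$s^*(k)=\limsup_{\epsilon\to0}\frac{4\pi\beta^2}{\epsilon}\,\nu([k-\epsilon,k+\epsilon]),$$

with intervals taken on the circle. We claim that

$$F_a\ge c\,s^*(k)-h-Ck.\tag{7}$$

Consider the pattern $\tau_j=\mathbf 1\{\cos kj>0\}$. It satisfies

$$\sum_{j\le n}\tau_j\cos kj\ge\frac12\sum_{j\le n}(\cos^2kj+\cos kj)\ge\frac n4-O_k(1).$$

Let $G_n$ be the event that $\chi$ and $\tau$ differ at no more than $n/8$ places. On $G_n$ we have $|\hat\chi(k)|\ge n/10$ for large $n$. Since $|\hat\chi'|\le n^2$, it follows that $|\hat\chi|\ge n/20$ within distance $1/(20n)$ of $k$. Hence, along a sequence of $n$ realizing the upper limit, $Q(\chi)\ge c\,n\,s^*(k)$ on $G_n$. (If $s^*(k)=\infty$, replace it by any finite number.)

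It remains to check that $\mathbf P(G_n)\ge e^{-Ckn}$ for large $n$. For $k$ above any fixed $k_0>0$, the bound $4^{-n}$ suffices. For $k<k_0$, cut the chain into blocks of length $\ell=\lfloor1/(20k)\rfloor$. Take $k_0$ small, so that $\ell$ is large. By Donsker's theorem, a lazy walk started anywhere in $[-\sqrt\ell,\sqrt\ell]$ has probability at least $c$ of spending $9/10$ of a block on a prescribed side and ending in that interval again.

In each block prescribe the side given by the first value of $\tau$. Since $\tau$ changes at most $kn/\pi+1$ times, the number of mismatches is at most $n/10+n/(20\pi)+O(\ell)<n/8$. The probability of this event is at least $c^{\,n/\ell+1}$, and (7) follows.

By the differentiation theorem for measures, $s^*$ is unbounded unless $\nu$ has a bounded density. In the unbounded case (7) gives $F_a>0$ for every $\beta>0$, and then $\beta_c=0$ by (I). From now on $S$ is bounded. Then $s^*=s$ almost everywhere, and (7) shows that $F_a>0$ if $A$ exceeds an absolute constant.

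The second way to localize uses all modes together. We average over the signs of the excursions, in the spirit of Refs. [7,8]. If $h>1$ then $B\le2\pi A$, so we may assume $h\le1$. Let $L=\lfloor1/h\rfloor$ and $D_y={\rm Var}(\omega_1+\dots+\omega_y)$.

In (6), keep only the chains that end on the interface and whose excursions longer than $L$ are polar. Fix the excursion lengths, and apply Jensen's inequality to the signs of the remaining excursions. These signs are independent and $Q$ is a non-negative quadratic form, so the mean of $Q(\chi)$ is at least $\sum D_y/4$, summed over the short excursions. Therefore

$$\overline{Z_n}\ge\sum_m\ \sum_{y_1+\dots+y_m=n}\ \prod_{i=1}^mK(y_i)e^{w(y_i)},\qquad
w(y)=\begin{cases}D_y/8-hy/2,&y\le L,\\-\ln2,&y>L.\end{cases}\tag{8}$$

This renewal sum grows exponentially if $\sum_yK(y)e^{w(y)}>1$, and hence if $\sum_yK(y)w(y)>0$. The negative terms of the last sum total at most $C\sqrt h$ in absolute value. For the positive terms we use

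$$D_y=\int s(k)\,\frac{\sin^2(yk/2)}{\sin^2(k/2)}\,\frac{dk}{2\pi}.$$

The ratio of sines is at least $4y^2/\pi^2$ for $y\le\pi/|k|$. Summing over $y\le\min(L,\pi/|k|)$ gives

$$\sum_{y\le L}K(y)D_y\ge c\int \frac{s(k)\,dk}{(h+|k|)^{3/2}} .$$

Thus $\sum_yK(y)w(y)\ge\sqrt h\,(cB-C)$, and $F_a>0$ if $B$ exceeds an absolute constant.

We come to the converse, which is the main step: no other strategy does better. Assume $A,B\le\varepsilon$, where $\varepsilon$ is a small absolute constant. If $h\ge1$, Parseval's identity gives $Q(\chi)\le A(h+\pi)|\chi|\le2h|\chi|$, so $\overline{Z_n}\le1$.

Let $h<1$. The modes $|k|\le h$ contribute at most $2Ah|\chi|\le h|\chi|$ to $Q(\chi)$. Hence

$$\overline{Z_n}\le\mathbf E\,\overline{\exp\Big(\sum_{j\le n}\omega_j\chi(Y_j)-\tfrac12h|\chi|\Big)},\tag{9}$$

where $\omega_j=\int e^{ijk}\zeta(dk)$ now denotes the centered stationary Gaussian sequence with spectral density $s(k)\mathbf 1\{|k|>h\}$.

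We rewrite the energy as a martingale by means of a corrector, the device of Kipnis and Varadhan [12]. Put

$$\sigma=\sqrt{1-e^{ik}},\qquad\rho=\frac{1-\sigma}{1+\sigma}.$$

Then $\frac14e^{ik}(\rho^{-1}+2+\rho)=1$. Moreover $2|k|/\pi\le|\sigma|^2\le|k|$ and ${\rm Re}\,\sigma\ge|\sigma|/\sqrt2$, so that $1-|\rho|^2\ge c\sqrt{|k|}$. Define

$$\psi(y)=\frac{1+\sigma}{2\sigma^2}\,\rho^{y}\quad(y\ge0),\qquad\psi(y)=\frac1{\sigma^2}-\frac{1+\sigma}{2\sigma^2}\,\rho^{1-y}\quad(y\le1).$$

The two expressions agree at $y=0$ and $y=1$. It follows that

$$\psi=\chi+e^{ik}P\psi,\qquad\psi(y)-\psi(y+1)=\rho^{|y|}/\sigma .$$

Introduce the real Gaussian fields

$$\phi_j(y)=\int e^{ijk}\psi(y)\,\zeta(dk),\qquad g_j(y)=\phi_j(y)-\phi_j(y+1)=\int e^{ijk}\,\frac{\rho^{|y|}}{\sigma}\,\zeta(dk).$$

They satisfy $\phi_j=\omega_j\chi+P\phi_{j+1}$. Summing along the walk,

$$\sum_{j\le n}\omega_j\chi(Y_j)=b+M,\qquad M=\sum_{j\le n}\big[\phi_{j+1}(Y_{j+1})-(P\phi_{j+1})(Y_j)\big],$$

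with $b=\phi_1(Y_1)-\phi_{n+1}(Y_{n+1})$. For a fixed walk, $b$ is a centered Gaussian variable. Its variance is bounded uniformly in $n$ and in the walk, because $|\psi|\le C/h$ for $|k|>h$.

For fixed charges, $M$ is a martingale. Its $j$-th increment ranges over an interval of length at most $|g_{j+1}(Y_j)|+|g_{j+1}(Y_j-1)|$. Hoeffding's lemma then gives $\mathbf E\,e^{3M-3V}\le1$, where

$$V=\sum_{j\le n}\big[g_{j+1}(Y_j)^2+g_{j+1}(Y_j-1)^2\big].$$

Write the exponent in (9) as $b+(M-V)+(V-\frac12h|\chi|)$, and apply Hölder's inequality with three equal exponents. The result is

$$\big(\overline{Z_n}\big)^3\le{\rm const}\times\mathbf E\Big[\,\overline{e^{3V}}\;e^{-h|\chi|}\Big],\tag{10}$$

with a constant independent of $n$.

For a fixed walk, $V$ is the squared length of a centered Gaussian vector with $2n$ components. Let $\Gamma$ be its covariance matrix. We claim that

$$\|\Gamma\|\le CA\quad\text{for every walk}.\tag{11}$$

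Let $\pi_y$ be the law of the first passage time of the lazy walk from $y\ge0$ to $0$. Its characteristic function is $\rho^y$, so

$$g_j(y)=\sum_{m\ge0}\pi_{|y|}(m)\,g_{j+m}(0).$$

For $y,m\ge1$, the hitting time formula and the Gaussian bound on binomial coefficients give

$$\pi_y(m)=\frac ym\,P^m(y,0)\le\frac{Cy}{m^{3/2}}\,e^{-cy^2/m}\le\frac{Cy}{(y^2+m)^{3/2}} .$$

The last expression decreases in $m$, and its sum over $m\ge0$ is bounded uniformly in $y$. So for any sequence $(x_j)$,

$$\sup_{y\ge0}\Big|\sum_m\pi_y(m)x_{j+m}\Big|\le C\,x^*_j,\qquad x_j^*=\sup_{l\ge0}\frac1{l+1}\sum_{m=0}^l|x_{j+m}| .$$

The Hardy–Littlewood inequality [13] states that $\sum_j(x_j^*)^2\le4\sum_jx_j^2$. Hence our Gaussian vector is the image of the sequence $(g_j(0))_j$ under a linear map of $\ell^2$ norm at most $C$, whatever the walk. That sequence has spectral density $s(k)|\sigma|^{-2}\mathbf 1\{|k|>h\}\le\pi A$, and (11) follows.

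For small $\varepsilon$ we have $6\|\Gamma\|\le\frac12$, and therefore

$$\overline{e^{3V}}=\det(1-6\Gamma)^{-1/2}\le e^{6\,{\rm Tr}\,\Gamma}=\exp\sum_{j\le n}U(Y_j),$$

where

$$U(y)=6\int_{|k|>h}\frac{|\rho|^{2|y|}+|\rho|^{2|y-1|}}{|\sigma|^2}\,s(k)\,\frac{dk}{2\pi}.$$

The disorder has now disappeared. We are left with a single walk in the potential $T=U-h\chi$, and we show that it has no bound state.

Let $\Lambda=\lceil h^{-1/2}\rceil$. From the bounds on $\sigma$ and $\rho$,

$$\sum_y(|y|+\Lambda)U(y)\le C\int_{|k|>h}\frac{s(k)}{|k|}\Big(\frac1{|k|}+\frac1{\sqrt{h|k|}}\Big)dk\le CB\le\frac1{10}\tag{12}$$

for small $\varepsilon$. For $\varphi\in\ell^2(\mathbb Z)$ set

$$\mathcal E=\langle\varphi,(1-P+h\chi)\varphi\rangle=\frac14\sum_y\big(\varphi(y+1)-\varphi(y)\big)^2+h\sum_{y\le0}\varphi(y)^2 .$$

Some $y_0\in(-\Lambda,0]$ has $\varphi(y_0)^2\le\mathcal E/(h\Lambda)\le\Lambda\mathcal E$. By the Cauchy–Schwarz inequality, for every $y$,

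$$\varphi(y)^2\le2\varphi(y_0)^2+8|y-y_0|\,\mathcal E\le10(|y|+\Lambda)\,\mathcal E .$$

With (12) this gives $\sum_yU(y)\varphi(y)^2\le\mathcal E$. As quadratic forms, therefore, $0\le P\le1-T\le e^{-T}$, and the transfer operator $e^{T/2}Pe^{T/2}$ has norm at most one. Since $T\le1/10$ and $Y_n$ takes at most $2n$ values, we get $\mathbf E\exp\sum_{j\le n}T(Y_j)\le Cn$. By (10), $F_a=0$.

To finish the proof of (II), let $\Phi(\beta)=A+B$. We have shown that $F_a=0$ when $\Phi\le c$ and $F_a>0$ when $\Phi\ge C$. We need to know how $\Phi$ scales. For $t\ge1$ the definition gives $A(\beta)\le A(t\beta)/t$. Next write

$$B(\beta)=\frac1{4q_0^2}\int\frac{S(k)\,dk}{(1+|k|/h)^{3/2}} .\tag{13}$$

The modes $|k|\ge th$ contribute at most $(2/t)^{3/2}B(t\beta)$. For $|k|<th$ we have $S(k)\le8q_0^2A(t\beta)/(th)$, so these modes contribute at most $8A(t\beta)/t$. Hence

$$\Phi(t\beta)\ge t\,\Phi(\beta)/9\qquad(t\ge1).\tag{14}$$

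The ratio $s(k)/(h+|k|)$ increases with $\beta$, and it lies in $[1,8]$ at $\beta=q_0/S(k)+\sqrt{|k|/S(k)}$. So $A\le8$ for $\beta<\beta_1$ and $A\ge1$ for $\beta>\beta_1$. By (13), $B\le1/4$ for $\beta<\beta_2/4$ and $B\ge1/4$ for $\beta>\beta_2$.

Thus $\Phi\le9$ below $\beta_*/4$ and $\Phi\ge1/4$ above $\beta_*$. With (14) this gives $c\beta_*\le\beta_a\le C\beta_*$, and (3) follows from (I). Finally $\beta_*\ge q_0/(4\|S\|_\infty)>0$, which completes the proof of (II).

We now prove (III). Fix $\delta\in(0,1)$ and a set $E\subset[1,\ell]$ with ${\rm Var}(\sum_E\xi_j)\ge(1-\delta)R|E|$. In each of $m$ consecutive blocks of length $\ell$, let $\chi$ be the indicator of the translate of $E$ with probability $\delta$, and zero otherwise, independently. Averaging as for (8) shows that some pattern has

$$\tfrac12Q(\chi)-h|\chi|\ge m\,\delta|E|\,\big[2\beta^2(1-\delta)^2R-4\beta q_0\big].$$

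At $\beta=2q_0/[(1-\delta)^3R]$ the bracket tends to infinity with $q_0$, while the pattern has probability at least $4^{-m\ell}$. Hence $\beta_a\le(2+o(1))q_0/R$, and (I) gives the upper bound in (4).

For the lower bound we use the fractional moment method of Toninelli [6], who treated independent charges. Take $\gamma\in(2/3,1)$ and $\beta=2(1-\delta)q_0/(\gamma R)$. By subadditivity of $x\mapsto x^\gamma$,

$$\overline{Z_n^\gamma}\le\sum_{E\subset[1,n]}\mathbf P(\chi=\mathbf 1_E)^\gamma\,e^{-\delta\gamma h|E|}.$$

A gap $g\ge2$ between consecutive points of $E$ forces a polar excursion of $Y$, which has probability $\pi_1(g-1)/4$. So $\mathbf P(\chi=\mathbf 1_E)\le\prod Cg^{-3/2}$, the product being over all gaps. Since $\sum_gg^{-3\gamma/2}$ converges and $h\to\infty$, we get $\overline{Z_n^\gamma}\le1+2n$ for large $q_0$, and $F=0$. Letting $\delta\to0$ and $\gamma\to2/3$ proves (4). It also shows that the constant $3/2$ in (2) cannot be lowered.

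Some examples show what (II) contains. First let $S(k)\asymp|k|^a$, where $a>0$ describes anticorrelated charges. As $q_0\to0$, Eq. (3) gives

$$\beta_c\asymp\begin{cases}q_0^{(1-a)/(1+a)},&0\le a<1/2,\\[2pt] q_0^{1/3}\,[\ln(1/q_0)]^{-2/3},&a=1/2,\\[2pt] q_0^{1/3},&a>1/2.\end{cases}$$

This interpolates between the law for independent charges and the one for periodic charges [11].

Next let $S=M\gg1$ for $1\le|k|\le1+1/M$, and $S=1$ elsewhere. Then

$$\beta_c\asymp\min\big(q_0,\;M^{-1/2}+q_0/M\big).$$

The narrow peak leaves $S(0)$ unchanged and the variance bounded. Yet it holds $\beta_c$ at order $M^{-1/2}$ throughout the range $M^{-1/2}\le q_0\le M^{1/2}$.

Finally, the covariance $\sin(j)/j$ is not absolutely summable, but its structure factor is bounded and there is a transition. The covariance $\cos(j)(1+|j|)^{-\eta}$ with $0<\eta\le1$ gives partial sums with linearly growing variance, as for independent charges. But its structure factor diverges at $k=\pm1$, so the chain is localized at all temperatures, however large $q_0$ is.

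&nbsp;

*Self-avoiding chain.* Let $d\ge2$ and $v_i=\vec r_i\cdot(\vec e_1-\vec e_2)$. Constants may now depend on $d$. As in Ref. [2], a loop is an $N$-step self-avoiding walk that starts and ends on the interface, stays in one half-space, and has $v_0\le v_i<v_N$ for $i<N$. We assume that for some $\theta\ge1$ the number of loops satisfies

$$L_N\ge c\,\kappa^NN^{-\theta}\qquad(N\text{ even}).\tag{15}$$

This is the lower half of the hypothesis made in Ref. [2], where $\theta=1-\gamma_s$. We do not prove it. Under (15), every stationary ergodic sequence satisfies

$$\beta_a\le\beta_c\le\theta\,\beta_a .\tag{16}$$

It suffices to check (a)–(c). Define $Z^\circ_{a,n}$ with walks that end on the interface and have $v_0\le v_i\le v_{2n}$. Call a connector of $\ell$ pairs the two steps $\vec e_1,-\vec e_2$ followed by a polar loop of $\ell-1$ pairs. The interior vertices of a connector have $v$ strictly between its end values. Blocks and connectors can therefore be concatenated without intersections, and (15) gives (a). Nonpolar connectors are obtained by the map $(r_1,r_2,r_3,\dots)\mapsto(-r_2,-r_1,-r_3,\dots)$.

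For (b) and (c) we use the unfolding of Hammersley and Welsh [14], which was applied to copolymers in Ref. [15]. Successive reflections in planes of constant $v$ turn an $N$-step walk into one with $v_0\le v_i\le v_N$. Each image has at most $e^{C\sqrt N}$ preimages, and the total number of $N$-step walks is at most $\kappa^Ne^{C\sqrt N}$. The latter bound gives (c).

These reflections preserve heights. Unfold the walk up to its last visit to the interface, and replace the remainder by a connector of the same length on the same side. The energy is unchanged, and we obtain $Z_n\le e^{C\sqrt n}Z^\circ_{0,n}$. This is (b), and (16) follows.

For Gaussian charges with $q_0>0$, the criterion in (II) carries over. Every pattern $\chi$ is realized by a self-avoiding walk with steps $\vec e_1$ and $-\vec e_2$. Taking $\chi=\tau$ in the proof of (7) gives $F_a\ge c\,s^*(k)-h-2\ln\kappa$. In the other direction, $Q(\chi)\le4\beta^2\|S\|_\infty|\chi|$. Under (15), then, $\beta_c=0$ unless $\nu$ has a bounded density, and in the bounded case

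$$\frac{2q_0}{\|S\|_\infty}\le\beta_c\le C\theta\Big(\frac{q_0}{\|S\|_\infty}+\sqrt{\frac{\ln\kappa}{\|S\|_\infty}}\,\Big).$$

&nbsp;

*Generic probability distribution.* The bounds (2) and (16) already hold for any stationary ergodic law. For the ideal chain, (3) also extends to bounded charges of the form

$$\xi_j=2q_0+\sum_ma_m\epsilon_{j-m},$$

where the $\epsilon_m$ are independent fair signs and $\|a\|_1<\infty$. Here $S(k)=|\sum_ma_me^{imk}|^2$.

Indeed, $\sum_j\omega_j\chi_j=\sum_mb_m\epsilon_m$ with $\sum_m b_m^2=Q(\chi)$ and $|b_m|\le2\beta\|a\|_1$. We have $\ln\cosh x\le x^2/2$ for all $x$, and $\ln\cosh x\ge x^2/3$ for $|x|\le1$. So $\overline{Z_n}$ never exceeds its Gaussian counterpart. For $2\beta\|a\|_1\le1$ it is at least the Gaussian one with structure factor $2S/3$. Hence $\beta_c\ge c\beta_*$ always, and $\beta_c\le C\beta_*$ whenever $\beta_*\le c/\|a\|_1$.

For completeness we recall why a neutral ideal chain with ergodic charges is localized at all temperatures, unless $\xi_j=0$ almost surely. Sum over the signs of the excursions, and apply Jensen's inequality to the charges. This gives a bound of the form (8) with

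$$w(y)=\overline{\ln\cosh\big[\tfrac12(\omega_1+\dots+\omega_y)\big]}.$$

Here $w\ge0$ and $w(1)>0$, so $\beta_a=0$. Then $\beta_c=0$ by (I).

&nbsp;

*Asymmetric interface potentials.* In the AB-copolymer model considered in Ref. [2], a link pays $\lambda q_i^+$ in the nonpolar solvent and $q_i^-$ in the polar one, where $q_i^\pm=\max(\pm q_i,0)$. Up to a constant, this is the symmetric model with charges $q_i'=(\lambda q_i^+-q_i^-)/2$. If the pairs $(q_{2j-1},q_{2j})$ are stationary, ergodic and integrable, so are the new ones. After exchanging the solvents if the new mean is negative, (2) holds for every $\lambda$, and so does (16) under the hypothesis (15).

&nbsp;

In summary, the annealed model locates the transition of an ideal heteropolymer within a factor $3/2$, whatever the correlations. For Gaussian charges we have found exactly when the transition exists, and where it lies up to absolute constants. Two mechanisms account for it: resonance with a single mode, which gives $\beta_1$, and the combined effect of all modes, which gives $\beta_2$. We have not optimized the constants in (3). For independent charges our bounds do not improve on Refs. [4,6–8], and the exact weak-coupling slope is not determined here. The upper bounds for self-avoiding chains remain conditional on (15).

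&nbsp;

[1] T. Garel, D. A. Huse, S. Leibler and H. Orland, Europhys. Lett. **8**, 9 (1989).

[2] A. Maritan, M. P. Riva and A. Trovato, *Heteropolymers in a solvent at an interface*, J. Phys. A **32**, L275 (1999).

[3] E. Bolthausen and F. den Hollander, Ann. Probab. **25**, 1334 (1997).

[4] T. Bodineau and G. Giacomin, J. Stat. Phys. **117**, 801 (2004).

[5] C. Monthus, Eur. Phys. J. B **13**, 111 (2000).

[6] F. L. Toninelli, Ann. Appl. Probab. **18**, 1569 (2008); arXiv:0709.1629.

[7] T. Bodineau, G. Giacomin, H. Lacoin and F. L. Toninelli, J. Stat. Phys. **132**, 603 (2008); arXiv:0803.1766.

[8] E. Bolthausen, F. den Hollander and A. A. Opoku, Ann. Probab. **43**, 875 (2015); arXiv:1110.1315.

[9] Q. Berger and J. Poisat, *On the critical curves of the pinning and copolymer models in correlated Gaussian environment*, Electron. J. Probab. **20** (2015); arXiv:1404.5939.

[10] Q. Berger, ALEA **10**, 953 (2013); *Pinning model in random correlated environment: appearance of an infinite disorder regime*, arXiv:1303.2990. These papers concern the related pinning model.

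[11] E. Bolthausen and G. Giacomin, Ann. Appl. Probab. **15**, 963 (2005); arXiv:math/0503523.

[12] C. Kipnis and S. R. S. Varadhan, Commun. Math. Phys. **104**, 1 (1986).

[13] G. H. Hardy and J. E. Littlewood, Acta Math. **54**, 81 (1930).

[14] J. M. Hammersley and D. J. A. Welsh, Quart. J. Math. **13**, 108 (1962); see also N. Madras and G. Slade, *The Self-Avoiding Walk* (Birkhäuser, 1993), Sec. 3.1.

[15] N. Madras and S. G. Whittington, J. Phys. A **36**, 923 (2003).
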